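\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainlemma}{Main Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\title{Beating $3/2$ for Scheduling in the Random-Order Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online makespan minimization, jobs arrive one at a time and must be placed irrevocably on $m$ identical machines. We consider the random-order model with an unknown number of jobs. Albers and Janke gave a deterministic algorithm with competitive ratio $1.8478$ as $m\to\infty$. Their bound holds with high probability, and they proved that no guarantee of this kind can be smaller than $3/2$.

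We show that the expected ratio can be smaller than $3/2$. We give a deterministic algorithm that is $1.49$-competitive in the random-order model as $m\to\infty$. With high probability its ratio is at most $11/6+o(1)$, so it improves the earlier result in both measures. A gap between the two guarantees is unavoidable: a deterministic algorithm with expected ratio below $3/2$ cannot have a high-probability ratio below $5/3$. The optimal expected ratio remains open and lies between $4/3$ and $1.49$.
\end{abstract}

\section{Introduction}
Makespan minimization asks for an assignment of $n$ jobs to $m$ identical machines that minimizes the largest load, where the load of a machine is the total size of its jobs. An online algorithm sees the jobs one by one and must place each of them before the next is revealed. In the random-order model an adversary fixes the jobs, which then arrive in uniformly random order. The algorithm is not told $n$, so its schedule has to be good wherever the sequence happens to end.

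\smallskip
{\bf Previous work:}
For worst-case orders, Graham's \emph{Greedy} strategy, which always uses a least loaded machine, is $(2-1/m)$-competitive~\cite{G}. Fleischer and Wahl~\cite{FW} achieve $1.9201$ for large $m$. Rudin's deterministic lower bound of $1.88$~\cite{R} was recently raised to $1.887$ by Xiao and Tan~\cite{XT}.

Random order does not help \emph{Greedy} as $m\to\infty$~\cite{OT}. The work closest to ours is that of Albers and Janke~\cite{AJ}. They gave a deterministic algorithm that is \emph{nearly} $1.8478$-competitive, meaning that it attains this ratio on almost all orders, and hence in expectation. They also proved two lower bounds for deterministic algorithms: $4/3$ for the expected ratio and $3/2$ for nearly competitive algorithms. When $n$ is known in advance, they obtained the ratio $1.535$~\cite{AJ2}. Random order has also been studied for machine covering~\cite{AGJ} and for unrelated machines~\cite{IKLPP,M}.

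\smallskip
{\bf Our contribution:}
We give a deterministic algorithm whose expected ratio is at most $1.49$ as $m\to\infty$ (Theorem~\ref{te:main}). It does not know $n$, and its ratio is below the bounds of both~\cite{AJ} and~\cite{AJ2}. It is also below the lower bound of $3/2$, so the optimal expected ratio is strictly smaller than the optimal high-probability ratio. The same algorithm is nearly $11/6$-competitive, and $11/6<1.8478$.

Every deterministic algorithm that beats $3/2$ in expectation must incur the ratio $5/3$ with constant probability on some input (Theorem~\ref{te:lb}). Our analysis therefore cannot discard all bad orders, and has to weigh their cost against their probability. We do not close the gap to $4/3$, and we do not claim that $1.49$ is tight.

We use several known ideas. From~\cite{AJ} we take the reduction to stable sequences, the fact that load grows almost linearly in time, and a small set of lightly loaded machines for unexpected jobs. Sampling, placeholders, and the pairing of medium jobs appear in~\cite{AJ2}; see also~\cite{AH}. Rounding and configurations go back to~\cite{GG,HS}. Choosing a capacity at random resembles the random offset in doubling strategies~\cite{CK}. Borodin, Karavasilis and Zhang~\cite{BKZ} use the arrival order to simulate random bits. We extract our random number by ranking a sequence among its rearrangements, as Elias does~\cite{E}.

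\section{Competitiveness in the random-order model}
Let $\CJ$ be a set of $n$ jobs, let $\OPT(\CJ)$ be its optimum makespan, and let $\CJ^\sigma$ be the sequence given by a uniformly random permutation $\sigma$. For a deterministic online algorithm $A$, let $A(\CJ^\sigma)$ be its makespan and $A^{\rm rom}(\CJ)=\mathbf{E}[A(\CJ^\sigma)]$. We call $A$ \emph{$c$-competitive in the random-order model as $m\to\infty$} if $A^{\rm rom}(\CJ)\le(c+o(1))\OPT(\CJ)$, uniformly in $\CJ$. The high-probability notion is the following.

\begin{definition}[\cite{AJ}]
$A$ is \emph{nearly $c$-competitive} if its worst-case ratio is bounded by a constant and, for each $\eps>0$, all large $m$ and all $\CJ$, we have $\mathbf{P}[A(\CJ^\sigma)\ge(c+\eps)\OPT(\CJ)]\le\eps$.
\end{definition}

\section{Description of the new algorithm}

\subsection{How taking expectations helps}
A short prefix of the input reveals the frequency of each common job size, but not the length of the input. Suppose the largest common size is $1$. For any capacity $y$ we can compute a best packing of the predicted jobs and follow it until it is full. The makespan is at most $y$ up to that moment, and may rise to $y+1$ right afterwards. These bounds are poor for some input length whichever $y$ we fix. For a random $y$ they are good for every length in expectation. This is the idea of our \emph{smooth plan}.

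The plan keeps a few machines empty for jobs that cannot be predicted. This is affordable unless a slightly longer input has a much larger optimum, as happens for $m$ equal jobs. We show that such a jump occurs only if almost every machine holds one large job or two medium jobs. For these inputs we use a \emph{critical plan}. It counts jobs exactly, and it fills the empty machines only when keeping them would be too expensive.

Once they are filled, a job much larger than its predecessors can cause a ratio of up to $5/3$. This requires the largest job of the input to come late. If the machines are filled after a fraction $w$ of the input, that has probability about $1-w$ and causes a ratio of at most about $1+w$. The resulting expectation stays below $3/2$.

\subsection{Formal definition}
Put $\rho=1.343$ and $\kappa=1.48$. Fix a small $\eps>0$. Choose $\varphi>0$ sufficiently small in terms of $\eps$, and $\eta_0>0$ sufficiently small in terms of $\varphi$. Let $\eta_{i+1}=\eta_i^{20}$ and $\zeta=\eta_{N+2}$, where $N=N(\eps)$ is defined below. The number $m$ is large in terms of all these constants.

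Terms $O(\eps)$ hide absolute constants. Other asymptotic notation may hide constants that depend on $\eps$ only, and $o(\cdot)$ refers to $m\to\infty$ with all parameters fixed. We omit the rounding of machine and placeholder counts, which causes errors of $O(1)$.

Jobs of size $0$ are ignored. All other sizes are rounded up to powers of $1+\eps$, and $\OPT$ denotes the optimum of the rounded input. At any moment, $L$ is the average load and $x$ is the largest job size seen so far.

\paragraph{Epochs.}
The algorithm $\ALG$ works in epochs of four phases.
\begin{enumerate}
\item \emph{Waiting.} Run \emph{Greedy} until $L\ge\zeta x$ holds after some job. Set $P=x$, and let $n_0$ be the number of jobs seen since the start of the input.
\item \emph{Sampling.} Run \emph{Greedy} on the next $n_0$ jobs, called the \emph{sample}.
\item \emph{Plan.} Follow the smooth plan or the critical plan.
\item \emph{Tail.} Follow the tail rule.
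\end{enumerate}
If a job larger than $L/\zeta^2$ arrives in phases 2--4, a new epoch begins with that job.

\paragraph{Items.}
Let $b$ be the power of $1+\eps$ in $[\eps P,(1+\eps)\eps P)$. A job is \emph{tiny} if its size is at most $\eps^2P$. The tiny jobs after the sample are grouped into bundles: such a job joins bundle $i$ if the earlier ones have total size in $[(i-1)b,ib)$. A bundle counts as one \emph{item} of size $b$. It arrives with its first job, and all its jobs go to the same machine. Its true size is at most $(1+\eps)b$. Every other job after the sample is an item by itself.

The largest job on each machine at the end of the sample is an \emph{old} item if its size exceeds $\eps P$. In phases 3 and 4, the \emph{load} of a machine means the total size of its items. The total size of its jobs is its \emph{true load}, and $L$ remains the average true load.

\paragraph{Rates and packings.}
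The plan starts at time $0$, and each job advances time by $\zeta/n_0$. For a size $j\in(\eps^2P,P]$, let $\zeta m\mu_j$ be the number of items of size $j$ obtained by grouping the sample in the same way. We call $\mu_j$ the \emph{rate} of $j$.

A \emph{configuration} is a multiset of sizes. Let $R$ be a nonempty set of sizes with positive rates. A \emph{$y$-packing for time $t$} is a probability distribution on configurations over $R$ of total size at most $y$ that contains $\mu_jt$ copies of each $j\in R$ on average. Since copies can be deleted, it is enough to exhibit one with at least that many. Let $\tau_R(y)$ be the largest time that has a $y$-packing.

Consider all rates $\mu_j$ and all differences $|\tau_R(y)-\tau_R(y')|$ with $y,y'\le10P$. There are at most $N=N(\eps)$ such numbers. Hence $\ALG$ can choose $\eta\in\{\eta_0,\dots,\eta_N\}$ such that, with $\xi=\eta^{20}$,
\begin{equation}\label{eq:gap}
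\text{none of these numbers lies in }(\xi,\eta].
\end{equation}
A size $j$ is \emph{regular} if $\mu_j>\eta$. An item is \emph{regular} if it has a regular size and is not old; otherwise it is \emph{irregular}. From now on $R$ is the set of regular sizes, $\tau=\tau_R$, and sizes are scaled so that the largest regular size is $1$.

A capacity $S\in[1,3]$ is \emph{critical} if $\tau(\rho S)\le\tau(S)+\eta$. The algorithm follows the critical plan if there is a critical capacity, and the smooth plan otherwise.

\paragraph{Common rules.}
The \emph{reserve} $Y$ consists of the $\eta^8m$ most loaded machines at time $0$. A machine is \emph{clean} if it holds no irregular item and no overflow item (defined below). Unless stated otherwise, an irregular item goes to a clean machine of $Y$.

To \emph{realize} a packing on a set of machines, we give them configurations in the prescribed proportions and create a \emph{placeholder} for every entry. A placeholder can be taken by one regular item of its size.

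The plan is aborted, and the tail begins, if the plan is undefined, if an instruction cannot be carried out, or if an item would go to a machine of load above $10P$.

In the tail, an item is \emph{rare} if fewer than $\eta^{10}m$ items of its size preceded it in the epoch. Rare items go to a least loaded machine of $Y$. All others go to a least loaded machine outside $Y$.

\paragraph{The smooth plan.}
Suppose the multiset of job sizes in the sample has $H$ distinct orderings, and the observed one has lexicographic rank $h\in\{1,\dots,H\}$. Put
\[
y=1.2+0.53\,h/H,\qquad u=\tfrac34(y+1),\qquad s=\tau(y)+\eta^4/3,\qquad s'=\max\{s,\tau(u)+\eta^5\}.
\]
Let $y'$ be the least capacity with $\tau(y')\ge\tau(y)+\eta/2$. Split the machines outside $Y$ into a set $B$ of $\eta^3m$ machines and the rest $M$.

The \emph{first layer} realizes a $y$-packing for time $\tau(y)$ on $M$, and a $y'$-packing for time $\tau(y)+\eta/2$ on $B$.

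The \emph{second layer} has $\mu_j(s'-s)m$ placeholders of each regular size $j$. Those larger than $u/3$ are \emph{long} and are put on distinct machines of $M$. If there are more than $|M|$ of them, the excess is taken from the smallest long size and put on distinct machines of $B$. The other placeholders are then added one by one to a machine of $M$ whose placeholders have least total size.

A regular item takes the first free placeholder in the following order: first layer on $M$, first layer on $B$, second layer on $M$, second layer on $B$. The plan ends at time $s'-\eta^6$.

\paragraph{The critical plan.}
Let $S$ be the least critical capacity. A regular size $j$ has \emph{weight} $\omega_j=0$ if $j\le S/3$, weight $1$ if $j>2S/3$, and weight $1/2$ otherwise. Regular sizes and items of weight $0$ are \emph{small}, and the other regular ones are \emph{big}. Put $t_1=1/\sum_j\omega_j\mu_j$. Let $a$ be the smallest big size. Let $K$ be a configuration of weight $1$ with least total size, and let $\ell$ be that size. The plan has \emph{type I} if no size has weight $1/2$, in which case $\ell=a$. Otherwise it has \emph{type II}.

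Split the machines outside $Y$ into a set $X$ of $\eta^7m$ machines, a \emph{pool} $\Pi$ of $\eta^4m$ machines, and the rest $M$. Take an $S$-packing for time $\tau(S)$ and condition it on weight $1$. Realize the result four times on $M$, as layers $1,\dots,4$.

The plan has three rounds. Round $k$ ends at time $e_k=kt_1+\eta^{10}$, and its last part $[kt_1-\eta^3,e_k]$ is called \emph{window $k$}. A small item takes a free placeholder in the lowest possible layer. A big item in round $k$ takes a free placeholder in layer $k$ or outside $M$. If there is none, it is a \emph{surplus} item.

Let $\bar x$ be the value of $x$ at time $\varphi$. \emph{Pairing} is on if $\ell+a>\kappa\max\{S,\bar x\}$. In that case, between time $\varphi$ and window 1, an irregular item with size in $(0.48\bar x,0.74\bar x]$ goes to a machine of $Y$ whose only item has size in this range, if there is one.

Window $k$ is \emph{flat} if, at its start,
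\begin{equation}\label{eq:flat}
k\ell+a>\kappa\max\{S+(k-1)\ell,\;x\}.
\end{equation}
Otherwise it is \emph{steep}.

\smallskip\noindent\emph{Steep window $k$.}
Each machine of $X$ gets placeholders that complete its content to $k$ copies of $K$ and one further item of size $a$. A surplus item goes to a clean pool machine whose weight stays at most $k$. Items of weight $1/2$ prefer a machine of non-integer weight.

\smallskip\noindent\emph{Flat window $k$.}
The window is \emph{special} if $k=2$ and pairing is on. In a special window put $\gamma=0.81a$ and $\theta=1.62a$. Otherwise put
\[
Q=\max\{\bar x,k\ell\},\qquad\gamma=0.48Q,\qquad\theta=0.74Q.
\]
An item is \emph{light} if its size is at most $\gamma$, \emph{heavy} if its size exceeds $\theta$, and \emph{medium} otherwise. Light, medium and heavy items have \emph{value} $0$, $1/2$ and $1$. As an exception, light items larger than $0.48\bar x$ have value $1/4$ in a special window. The value of a machine outside $M$ counts its items and its free placeholders. A machine of $Y\cup\Pi$ with value exactly $1/2$ is \emph{half full}.

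If $k=1$, every machine of $X\cup Y$ with value $0$ gets placeholders for $K$. If $k=2$, every machine of $X\cup Y$ and every unclean pool machine gets placeholders of size $a$ until its value is at least $1$. (Window 3 will never be flat.) During the window, each irregular or surplus item is placed by the first rule that applies.
\begin{enumerate}
\item A light item goes to a clean machine of $Y$.
\item A medium item goes to a half full machine, if there is one.
\item The item goes to an empty pool machine, if there is one.
\item The item \emph{overflows}. It goes to a least loaded machine among those of $Y\cup\Pi$ with value at least $1$, called its \emph{host}.
\end{enumerate}

Finally, we let $\eps=\eps(m)$ tend to $0$ sufficiently slowly. The next section proves our main result.

\begin{theorem}\label{te:main}
The deterministic algorithm $\ALG$ is $1.49$-competitive in the random-order model as $m\to\infty$. It is also nearly $11/6$-competitive.
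\end{theorem}

\section{Analysis of the algorithm}
Until Section~\ref{sec:final}, $\eps$ is fixed.

\subsection{Analysis basics}
We begin with bounds that hold for every order.

\begin{lemma}\label{le:worst}
\begin{enumerate}
\item[(a)] When an epoch begins with a job of size $p$, the true load of each machine exceeds its largest job by at most $\eps p$.
\item[(b)] At the end of a sample, the jobs of a machine other than its old item have total size at most $2\eps P+L$.
\item[(c)] The makespan is at most $20\,\OPT$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction over the epochs; (a) is trivial for the first. \emph{Greedy} uses machines of true load at most $L$, and $p\le P$, so (a) implies (b).

Items have total size at most $2mL$. So every item goes to a machine of load at most $\max\{10P,2L/\eta^8\}$. Hence a true load exceeds the largest job on the machine by $O(P+L/\eta^8)$. If a job $p$ starts the next epoch, then $L<\zeta^2p$ and $P\le L/\zeta<\zeta p$. This gives (a).

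For (c), each machine has load at most $10P+x$ when the tail begins. Sizes form a geometric sequence, so
\begin{equation}\label{eq:rare}
\text{the rare items have total size at most }\eta^{10}m(1+1/\eps)x\le\eps x|Y|.
\end{equation}
Thus every item goes to a machine of load at most $12\,\OPT$. Together with (b), this proves (c).
\end{proof}

Let $v=\sum_{j\in R}j\mu_j$. Comparing volumes gives $v\tau(y)\le y$. We need two more facts about packings.

\begin{proposition}\label{pr:pack}
\begin{enumerate}
\item[(a)] $\tau(\max\{1,2y/3\})\ge\tau(y)/2$.
\item[(b)] If the regular sizes larger than $p$ have a $y$-packing for time $t$, then $\tau(\max\{y,vt+p\})\ge t$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Split each configuration into two parts. The first is one entry of size at least $y/3$, if there is one. Otherwise it is a minimal submultiset of total size at least $y/3$, or everything if the total is smaller. Both parts have size at most $\max\{1,2y/3\}$. Keep one of them uniformly at random.

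(b) Add entries of size at most $p$, within the stated capacity and the required amounts, so as to maximize the average total size. If some size is still missing, this average is below $vt$. Then some configuration has room for the missing size, contradicting maximality.
\end{proof}

\subsection{Stable job sequences}
An epoch with $P\ge\eps^2\OPT$ is never followed by another, because $L/\zeta^2\ge P/\zeta>\OPT$. We call it the \emph{main epoch}. Let $\mathcal F$ consist of the functions $\mathbf 1[p=q]$ and $\mathbf 1[p\le q]\,p/\OPT$ of a job size $p$, where $q$ ranges over the powers of $1+\eps$ in $[\eps^5\OPT,\OPT]$.

\begin{definition}
A job sequence is \emph{stable} if the following hold.
\begin{enumerate}
\item[(S1)] For all $f\in\mathcal F$ and $i\le n$, the sum of $f$ over the first $i$ jobs differs from $i/n$ times its total by at most $m^{0.9}$.
\item[(S2)] For each size of at least $\eps^4\OPT$, the first $\lfloor\varphi^{2/3}n\rfloor$ jobs contain at most half as many jobs of that size as the first $\lceil\varphi^{1/3}n\rceil$.
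\item[(S3)] If the main epoch follows the critical plan, no job larger than $\bar x$ arrives in window 1 or 2.
\end{enumerate}
\end{definition}

\begin{mainlemma}\label{ml:stable}
For large $m$, a random order of any input is stable with probability at least $1-\eps$.
\end{mainlemma}
\begin{proof}
Each of the $O(1)$ functions in $\mathcal F$ takes values in $[0,1]$ and has total $O(m)$. So its prefix sums have variance $O(m)$. By Chebyshev's inequality, a given prefix sum deviates by more than $m^{0.9}/2$ with probability $O(m^{-0.8})$. Apply this at $\lceil m^{0.2}\rceil$ evenly spaced indices. Prefix sums are monotone, and their means change by $O(m^{0.8})$ between consecutive indices. Hence (S1) fails with probability $o(1)$.

For (S2), condition on the set of jobs in the longer prefix. By Markov's inequality, each of the $O(1)$ sizes fails with probability at most $2\varphi^{1/3}$.

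For (S3), condition on the sequence up to the end of the sample. The remaining order is uniform. Among the jobs that arrive during $(0,\varphi]$ or in the two windows, fix a largest one. If (S3) fails, it lies in a window. This has probability $O(\eta^3/\varphi)$.
\end{proof}

\begin{lemma}\label{le:easy}
If a stable sequence does not reach the plan of a main epoch, the makespan is at most $(1+O(\eps))\OPT$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:worst}(a), only the last epoch matters. We have $L\le2\zeta\OPT$ while waiting, and $L\le5\zeta\OPT$ while sampling by (S1). This settles these two phases. If the epoch continues, then $P<\eps^2\OPT$, and the plan creates loads of at most $10P+\OPT$.

Suppose the epoch reaches its tail. We claim that no size of at least $\eps\OPT$ occurs $m^{0.95}$ times or more. Otherwise, by (S1), such a job arrives while $L=o(\OPT)$. It then falls into a waiting phase or starts one. That phase can end only with $P\ge\eps\OPT$, a contradiction.

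So there are $o(m)$ items of size at least $\eps\OPT$, and all of them are rare. Items that are not rare therefore create loads of at most $(1+O(\eps))\OPT$. At least half of $Y$ has load at most $10P+\eps\OPT$ when the tail begins. By~\eqref{eq:rare}, every rare item thus goes to a machine of load $O(\eps)\OPT$. Lemma~\ref{le:worst}(b) converts these bounds to true loads.
\end{proof}

From now on we consider a stable sequence that reaches the plan of the main epoch. Let $T$ be the time at which it ends, and put $z=\OPT+2\eps P$. Then $1\le z\le(1+2\eps)\OPT$.

\begin{lemma}\label{le:rates}
\begin{enumerate}
\item[(a)] $T=O(1)$, $v=\Theta(1)$, all rates are $O(1)$, and $\tau(y)=\Theta(1)$ for $1\le y\le10$.
\item[(b)] In every time interval of length $t$, the number of arriving items of a size $j\le P$ is $\mu_jtm\pm o(m)$.
\item[(c)] There are $O(\xi)m$ irregular items, and all old items are on $Y$.
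\item[(d)] The items have a schedule of makespan at most $z$, and $\tau(z)\ge T-o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first $n_0$ jobs have total size $(1+o(1))\zeta Pm$. So (S1) gives $T\le\OPT/P+o(1)=O(1)$. Applying (S1) to the sample and to the interval gives (b), and also $\sum_jj\mu_j=(1+o(1))P$. Here we use that only $o(m)$ jobs exceed $P$, since none of the first $n_0$ does. Thus regular sizes exist, and (a) follows from $1/\sum_j\mu_j\le\tau(y)\le y/v$.

There are $O(\zeta)m$ old items. By~\eqref{eq:gap}, irregular sizes have rate at most $\xi$. This gives (c).

For (d), take an optimal schedule and round the total size of the tiny jobs on each machine up to a multiple of $b$. This makes room for all bundles. By (b) and $\mu_j>\eta$, the regular items on a random machine yield a $z$-packing for time $T-o(1)$.
\end{proof}

Both plans last for time $\Omega(1)$ unless aborted. In the tail that follows, the rare items are therefore exactly the irregular ones. Hence:
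\begin{equation}\label{eq:tail}
\parbox{0.85\textwidth}{In the tail, a regular item creates a load of at most $(1+O(\eta))z+1$. An irregular item goes to a machine no more loaded than a clean machine of $Y$.}
\end{equation}

\subsection{Analysis of the smooth plan}
Define
\[
A(y,z)=\begin{cases}
\max\{\rho z,\,y\}&\text{if }z\le y,\\
\max\{\rho z,\,y+1\}&\text{if }y<z\le\frac34(y+1),\\
\max\{\rho z,\,z+1\}&\text{if }z>\frac34(y+1).
\end{cases}
\]

\begin{mainlemma}\label{ml:smooth}
The smooth plan is not aborted, and all final loads are at most $(1+O(\eta))A(y,z)$.
\end{mainlemma}
\begin{proof}
Every irregular item gets an empty machine of $Y$. No capacity is critical, so
\begin{equation}\label{eq:smooth}
\text{if $1\le w\le3$ and $\tau(w)\ge\tau(y)-\eta/2$, then $y'\le\rho w$.}
\end{equation}

\emph{First layer.} Its number of placeholders of size $j$ is
\[
\mu_jm\big((1-\eta^8)\tau(y)+\eta^4/2\big)>\mu_jms.
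\]
It creates loads of at most $y$ on $M$. If $B$ is used, then $\tau(z)\ge T-o(1)\ge\tau(y)-O(\eta^3)$. So~\eqref{eq:smooth} with $w=\min\{y,z\}$ gives $y'\le\rho z$.

\emph{Second layer on $M$.} Assume $s'>s$, as the layer is empty otherwise. Let $\lambda$ be the total rate of the long sizes. A configuration of size at most $u$ has at most two long entries, so $\lambda\tau(u)\le2$. Since $y\ge2u/3$, Proposition~\ref{pr:pack}(a) gives $\tau(y)\ge\tau(u)/2$. Therefore
\[
\lambda(s'-s)\le\lambda\big(\tau(u)/2-\eta^4/4\big)\le1-\Omega(\eta^4),
\]
and $M\cup B$ has enough machines for the long placeholders. On $M$ they create loads of at most $y+1$. All placeholders on $M$ have total size at most $vs'm\le(u+O(\eta))m$. So the other placeholders create loads of at most $u+u/3+O(\eta)=y+1+O(\eta)$.

\emph{Second layer on $B$.} Suppose there is an excess. Then $\lambda(\tau(u)-\tau(y))\ge1-O(\eta^3)$. With the two inequalities above, this gives
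\begin{equation}\label{eq:tight}
\lambda\tau(u)\ge2-O(\eta^3)\qquad\text{and}\qquad\tau(y)\le\tau(u)/2+O(\eta^3).
\end{equation}
The smallest long size $q$ has $\Omega(\eta)m$ placeholders in the layer, so it can supply the excess of at most $\eta^3m$.

These placeholders are used last, hence only if $\tau(z)\ge\tau(u)-O(\eta^2)$. They create loads of at most $y'+q$. If $z>3$, this is at most $\rho y+1\le\rho z$. Let $z\le3$. Then $\tau(\rho z)>\tau(u)+\eta/2>2/\lambda$ by~\eqref{eq:tight}. So three long entries fit into capacity $\rho z$, and $q\le\rho z/3$. For $w=\max\{1,2z/3\}$ we have $\tau(w)\ge\tau(z)/2\ge\tau(y)-O(\eta^2)$, so $y'\le\rho w$. Altogether
\[
y'+q\le\rho\max\{z,3/2\}\le\max\{\rho z,\,y+1\}.
\]

By Lemma~\ref{le:rates}(b), the placeholders last until the plan ends. If $z\le y$, then $T\le\tau(y)+o(1)$, and only the first layer is used. If $z\le u$, then $T\le\tau(u)+o(1)$, and the tail is not reached. If $z>u$, then $z>y$, and~\eqref{eq:tail} completes the proof.
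\end{proof}

\begin{lemma}\label{le:average}
Let $z\ge1$. For $y\in[1.2,1.73]$ we have $A(y,z)\le\frac{11}6z$. The average of $A(y,z)$ over this interval is at most $1.49z$.
\end{lemma}
\begin{proof}
The first claim follows from $y\le1.73$ and $(y+1)/y\le11/6$.

For the second, put $I(z)=\int_{1.2}^{1.73}(A(y,z)-\rho z)\,dy$ and $d=z+1-\rho z=1-0.343z$. Since $0.53(1.49-\rho)>0.0779$, it suffices to show $I(z)\le0.0779z$.
\begin{itemize}
\item For $1\le z\le1.2$, we have $I(z)=(1.73-\rho z)^2/2\le0.0749$.
\item For $z=1.2+w\le1.63$, the values $y\ge z$ contribute at most $0.0071$, and the others contribute $0.5884w-0.843w^2$. Thus
\[
I(z)-0.0779z\le-0.0863+0.5105w-0.843w^2\le-0.0863+0.0773<0.
\]
\item For $1.63\le z\le1.73$, we have $I(z)\le d^2/2+d\max\{0,4z/3-2.2\}$. This is below $0.1$ for $z\le1.65$, and then increases to at most $0.1261<0.0779\cdot1.63$.
\item For $1.73\le z\le2.0475$, we have $I(z)\le(2.73-\rho z)^2/2+d(4z/3-2.2)$. This bound is convex in $z$. At the endpoints it is at most $0.1261$ and $0.158$, both below $0.0779z$.
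\end{itemize}
For $z>2.0475$ we have directly $A(y,z)=\max\{\rho z,z+1\}\le1.49z$.
\end{proof}

\subsection{Analysis of the critical plan}
This section proves the following.

\begin{mainlemma}\label{ml:critical}
On a stable sequence the critical plan is not aborted, and all final loads are at most $\frac53z$. Condition on the sequence up to the end of the sample, and count unstable orders as $0$. Then the largest final load has expectation at most $(1.49+\eps)z$.
\end{mainlemma}

\subsubsection{The structure of critical inputs}
Put $r=(\ell+a)/S$.

\begin{lemma}\label{le:structure}
\begin{enumerate}
\item[(a)] $\tau(S)\le t_1\le\tau(S)+\xi$, and $\tau(y)<t_1-\eta$ for all $y<S$.
\item[(b)] $r>\rho$.
\item[(c)] $a\le\ell\le\min\{2a,1\}$. Small sizes are at most $S-\ell$, and sizes of weight $1/2$ are at most $S-a$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:gap}, $\tau(\rho S)\le\tau(S)+\xi$.

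(a) A configuration of size at most $S$ has weight at most $1$, so $\tau(S)\le t_1$. Let $t=\min\{t_1,\tau(S)+\eta\}$, where $t_1=\infty$ if no size is big. Pack sizes of weight $1$ alone and sizes of weight $1/2$ in pairs. This is a $\frac43S$-packing of the big sizes for time $t$. Since $vt+S/3\le\frac43S+O(\eta)\le\rho S$, Proposition~\ref{pr:pack}(b) gives $t\le\tau(\rho S)\le\tau(S)+\xi$. Hence $t=t_1$.

If $1\le y<S$ and $\tau(y)\ge\tau(S)-\eta$, then~\eqref{eq:gap} gives $\tau(\rho y)\le\tau(y)+2\xi$. This contradicts the minimality of $S$. For $y<1$ we have $\tau(y)=0$.

(b) Suppose $\ell+a\le\rho S$. The configuration consisting of $K$ and $a$ has weight at least $3/2$. Regular rates exceed $\eta$, so we can use it with probability $\Theta(\eta)$ and pack the remaining big sizes as before. This covers time $t_1+\eta^2$. Adding the small sizes gives $\tau(\rho S)\ge t_1+\eta^2$, a contradiction.

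(c) Clearly $a\le\ell\le2a$, and $\ell\le1$ if some size has weight $1$. Suppose none has. Then $S'=2S/3\ge1$ and $\ell=2a$, so $\rho S'<2a$ by (b). Thus $\tau(\rho S')\le t_1/2\le\tau(S')+\xi$ by Proposition~\ref{pr:pack}(a). So $S'$ is critical, a contradiction.

By (a), an $S$-packing for time $\tau(S)$ has weight $1$ with probability $1-O(\xi)$. So every regular size occurs in a configuration of weight $1$ and size at most $S$. This gives the last two bounds.
\end{proof}

In particular $\ell\ge rS/2$, so $\ell\le S<3/2$. In type II, $a\le S/2$.

\begin{lemma}\label{le:opt}
We have $z\ge\ell T/t_1-o(1)$. For $k\le3$, if $T>e_k$ then $z\ge k\ell+a$, and if window $k$ is reached then $z\ge S+(k-1)\ell\ge k\ell$.
\end{lemma}
\begin{proof}
Every regular size satisfies $j\ge\omega_j\ell$. So $v\ge\ell/t_1$, which gives the first claim.

A configuration of weight more than $k$ contains $k$ groups of weight $1$ and a further big entry. Its size is therefore at least $k\ell+a$. If $T>e_k$, a $z$-packing for time $T-o(1)$ must use such a configuration.

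Now suppose window $k$ is reached and $z<S+(k-1)\ell\le k\ell+a$. Take a $z$-packing for time $kt_1-2\eta^3$. Its weight never exceeds $k$, so it equals $k$ with probability $1-O(\eta^3)$. Empty all other configurations. In those of weight $k$, keep the small entries and one of the $k$ groups, chosen uniformly. The result has size at most $z-(k-1)\ell<S$. On average it has at least $\mu_jt_1-O(\eta^3)\ge\mu_j(t_1-O(\eta^2))$ copies of $j$. This contradicts Lemma~\ref{le:structure}(a).
\end{proof}

\subsubsection{Carrying out the plan}

\begin{lemma}\label{le:values}
If window $k$ is flat, then either $k=1$, or $k=2$, the type is I and $S<1.028a$. In both cases $k\ell\le2a$, small items are light, and the value of a big item is its weight divided by $k$.
\end{lemma}
\begin{proof}
We have $3\ell+a\le\frac43(S+2\ell)$, and $2\ell+a\le\frac54(S+\ell)$ in type II. So~\eqref{eq:flat} holds only for $k=1$, or for $k=2$ in type I.

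Let $k=2$. Then~\eqref{eq:flat} gives $S<1.028a$ and $\max\{\bar x,2a\}<3a/\kappa$. Hence $S-a<\gamma<a\le S<\theta$, whether or not the window is special.

Let $k=1$. Then $a\le\ell\le\bar x=Q$ and $\ell+a>1.48Q$, so $a>\gamma$ and $\ell>\theta$. Also $S<(\ell+a)/\kappa$. Thus $S-a<\ell/\kappa<\theta$ and $S-\ell<0.36\ell<\gamma$. Now apply Lemma~\ref{le:structure}(c).
\end{proof}

\begin{lemma}\label{le:run}
The plan is not aborted, and only $O(\eta^{10})m$ machines ever become unclean. In round $k$, surplus items and items in layer $k+1$ occur only in window $k$, and no higher layer is used.

Whenever an item overflows, the items that did not overflow give every machine a value of at least $1$, except for at most one half full machine. If there is such a machine, the overflowing item is heavy.
\end{lemma}
\begin{proof}
We use induction over the rounds. The bound on unclean machines ensures that $Y$ always has clean ones.

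Each layer has $\mu_jmt_1(1-\eta^4\pm O(\eta^7))$ placeholders of size $j$. This gives the claim on the layers. A window adds $O(\eta^7)m$ placeholders outside $M$. Hence, for every big size, the placeholders available in round $k$ run out at time
\[
kt_1-\eta^4t_1\pm O(\eta^6),
\]
which lies in window $k$. Only $O(\eta^6)m$ surplus items arrive before all these placeholders are taken. A clean pool machine starts the window with weight at most $k-1$, so the pool has room for these items.

\emph{Steep windows.} Once the placeholders are taken, $M$ holds weight $k|M|$ and $X$ holds weight at least $(k+\frac12)|X|$. The total weight up to time $e_k$ is $km+O(\eta^{10})m$. So the pool has to hold at most
\[
k|\Pi|+k|Y|-|X|/2+O(\eta^{10})m=k|\Pi|-\Omega(\eta^7)m.
\]
At most one clean pool machine has non-integer weight, so every surplus item finds a place. In type I, a steep window 1 leaves $\Omega(\eta^7)m$ pool machines empty.

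\emph{Flat windows.} During the window, a machine becomes half full only if no machine is half full. We check that the first overflow occurs after the big placeholders are taken, and with at most one half full machine.
\begin{itemize}
\item Let $k=1$ in type I. The pool starts empty, and all medium items are irregular. Pairing is on, since $x\ge\bar x$. Time $\varphi$ is reached after $O(\varphi)n$ jobs, and the window after $\Omega(n)$ jobs. By (S2), at least as many medium items arrive between these two moments as before the first. So pairing leaves at most one half full machine.
\item Let $k=1$ in type II. The pool starts empty, and $O(\xi)m$ machines are half full. Before the pool is used up, $\Omega(\eta^5)m$ surplus items of size $a$ arrive. They are medium and fill these machines.
\item Let $k=2$, and let the window not be special. Then window 1 was steep and left $\Omega(\eta^7)m$ empty pool machines. There are only $O(\xi)m$ heavy items. So before any overflow, a medium item takes an empty machine. At that moment no machine is half full, and by the first overflow $\Omega(\eta^4)m$ surplus items have arrived.
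\item In a special window, $\bar x<2a/\kappa<\theta$. By (S3), no heavy item arrives. A medium item overflows only if no machine is half full and no pool machine is empty.
\end{itemize}
With Lemma~\ref{le:values}, this proves the claim on overflows.

At the first overflow, all clean machines but one hold weight at least $k$. So the time is at least $kt_1-O(\eta^{10})$, and only $O(\eta^{10})m$ items arrive in the rest of the window. This maintains the bound on unclean machines.

Finally, $S<3/2$, and $\bar x<3/\kappa$ whenever pairing is on or a window is flat. Hence no rule uses a machine of load above $6\le10P$.
\end{proof}

\subsubsection{Loads in flat windows}

\begin{lemma}\label{le:flat}
Every load created outside $M$ in a flat window $k$ is at most $\kappa z$, and also at most $k\ell+\max\{a,\bar x\}$.
\end{lemma}
\begin{proof}
By (S3), the items in the window have size at most $\bar x$. A host has load at most $k\ell$, the load of a clean machine of $Y$. So an overflow creates a load of at most $k\ell+\bar x$.

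\emph{The window is not special.} We have $Q\le z$ by Lemma~\ref{le:opt}, and $\kappa Q<k\ell+a$ by~\eqref{eq:flat}. Without overflow, a machine that receives an item ends with one of the following: a single item; two medium items; or $k$ copies of $K$ and at most one light item. Its load is at most $\kappa Q$.

Consider an overflow. If $z\ge1.44Q$, the new load is at most $2Q\le\kappa z$. So let $z<1.44Q=3\gamma$. Suppose $g$ heavy and $g'$ medium items overflowed earlier. By Lemma~\ref{le:run}, the items so far, including the current one, have total value at least $m+g+(g'+1)/2$.

In a schedule of these items with makespan at most $z$, a machine of value more than $1$ has exactly one heavy and one medium item. There must be at least $2g+g'+1$ such machines. Hence $z>\theta+\gamma=1.22Q$, and at least $2g+g'+1$ heavy items are smaller than $z-\gamma$.

Suppose the current item is not one of them. At most $g$ of them have overflowed, and at most $g+g'$ others lie on hosts. So one of them is of neither kind. If it is irregular, it is alone on a machine of $Y\cup\Pi$. If it is regular, then $k=1$ and its size is at least $\ell$, the load of a clean machine of $Y$. In both cases the current host has load below $z-\gamma$.

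Thus either the current item or the load of its host is below $z-\gamma$, and the other is at most $Q$. The new load is at most
\[
z+0.52Q\le(1+0.52/1.22)z\le\kappa z.
\]

\emph{The window is special.} Here $a\le\bar x<2a/\kappa<1.352a$. We claim that, at the start of the window and before placeholders are added, an unclean machine has load at most $0.81a$ if its value is below $1/2$, and at most $1.91a$ if its value is below $1$.

This is clear for a machine with one item. Every other unclean machine has value at least $1/2$. If its value is below $1$, it is of one of the following kinds.
\begin{itemize}
\item It holds an item of size $a$ and one light item. Its load is at most $1.81a$.
\item It holds two items with sizes in $(0.48\bar x,0.74\bar x]$, at least one of them light. Its load is at most $0.81a+0.74\bar x\le1.81a$.
\item It was a host in window 1, with load at most $a$ at that time. If the overflow item is now light, the load is at most $1.81a$. Otherwise the earlier content now has value $1/4$. It is then a single item of size at most $0.81a$ that was heavy in window 1. So $0.74\bar x<0.81a$, and the load is at most $0.81a+\bar x\le1.91a$.
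\end{itemize}

Hence the placeholders create loads of at most $2.91a$. Light items create at most $2.81a$, and two medium items in the pool at most $2\bar x\le2.71a$. All these loads are at most $2\kappa a\le\min\{\kappa z,3a\}$.

At an overflow the total value exceeds $m$. So every schedule has a machine of value at least $5/4$. Each item has size at least $1.62a$ times its value. If that machine has an item of value $1/4$, its load is at least $0.48\bar x+1.62a$. Otherwise its value is at least $3/2$, and its load is at least $2.43a$, which is more. Since $\bar x<1.352a$,
\[
\kappa z\ge0.7104\,\bar x+2.3976\,a\ge\bar x+2a.\qedhere
\]
\end{proof}

\subsubsection{Establishing Main Lemma~\ref{ml:critical}}
We first bound the remaining loads, using Lemmas~\ref{le:opt} and~\ref{le:run}.

\emph{Machines of $M$.} In round $k$ before the window, their load is at most $kS$. If the round is reached, $z$ is at least $\ell$, $\ell+a$ or $2\ell+a$ for $k=1,2,3$. So $z\ge krS/2$, and the load is at most $2z/r$. In window $k$ the load is at most
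\[
(k+1)S-\ell\le(k+1-r/2)S\le(k-1+2/r)S\le\tfrac2r\big(S+(k-1)\ell\big)\le\tfrac2rz.
\]

\emph{The pool in a steep window $k$.} We have $S\le2\ell/r$ and $S-a\le\ell/r$. So a big item has size at most $2\ell/r$ times its weight, and the load is at most $2k\ell/r\le2z/r$.

\emph{Machines of $X$ in a steep window $k$.} Their load is at most $k\ell+a$. This is at most $\kappa z$, because~\eqref{eq:flat} fails. It is at most $z$ if $T>e_k$, and at most $\frac43z$ if $k=3$.

\emph{Pairing} creates loads of at most $\kappa\bar x\le\min\{\kappa z,\ell+a\}$.

\emph{The tail.} If it is reached, then $z\ge3\ell+a\ge2r$. By~\eqref{eq:tail}, regular items create loads of at most $(1+\frac1{2r}+O(\eta))z$.

\smallskip
If $r\le\kappa$, then no window is flat, by~\eqref{eq:flat} and Lemma~\ref{le:values}. Pairing is off, and all irregular items get empty machines. Since $2/r<2/\rho<1.49$, all loads are at most $1.49z$, and we are done.

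Let $r>\kappa$, and put $\beta=1.352>2/\kappa$. It remains to consider irregular items that arrive after a flat window and outside flat windows. If window $k$ is the last flat one before such an item, the item goes to a machine of load at most $k\ell$. Call it \emph{$k$-late} if its size is at least $(k\ell+a)/\kappa$.

Let window $k$ be flat and $T>e_k$. Since $k\ell\le2a$,
\[
k\ell+\frac{k\ell+a}{\kappa}\le\Big(\frac23+\frac1\kappa\Big)(k\ell+a)\le\beta z.
\]
This bounds the loads created by items that are not late. With Lemma~\ref{le:flat} and~\eqref{eq:flat}, it also bounds the loads of window $k$ itself. In summary, all loads not created by late items are at most $\kappa z$ if $T\le e_1$ or $T$ lies in window 2, and at most $\beta z$ otherwise.

Put $w_k=kt_1/T$. By Lemma~\ref{le:opt}, a $k$-late item creates a load of at most
\[
z+k\ell\le\min\{\tfrac53,\;1+w_k+o(1)\}\,z.
\]
This proves the first claim of Main Lemma~\ref{ml:critical}.

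Now condition on the sequence up to the end of the sample. This fixes $T$, $z$, $t_1$, $a$, $\ell$ and the type, and leaves the remaining order uniform. Fix a largest job of the input. By~\eqref{eq:flat}, a $k$-late item exists only if this job arrives after the start of window $k$. This has probability at most $1-w_k+O(\eta)$. We bound the expected ratio to $z$ up to an error of $O(\eta)$.
\begin{itemize}
\item If $T\le e_1$, no item is late, and the ratio is at most $\kappa$.
\item If $T$ lies in window 2, only $1$-late items can occur, and $w_1=\frac12\pm O(\eta)$. The expected ratio is at most $\frac12\kappa+\frac12\cdot\frac32=1.49$.
\item Otherwise, at most one value of $k$ can lead to a ratio above $\beta$. In type II, or if window 2 is not reached, this is $k=1$. In type I with $T>e_2$ it is $k=2$, because a $1$-late item creates a load of at most $z+a\le\frac43z$. The expected ratio is at most
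\[
\beta+(1-w_k)\max\{0,\,1+w_k-\beta\}\le\beta+(1-\beta/2)^2<1.46.
\]
\end{itemize}
This proves Main Lemma~\ref{ml:critical}.\qed

\subsection{Establishing Theorem~\ref{te:main}}\label{sec:final}
By Main Lemma~\ref{ml:stable} and Lemma~\ref{le:worst}(c), unstable orders contribute $O(\eps)\OPT$ to the expected makespan. Lemma~\ref{le:easy} covers the stable orders that do not reach the plan of a main epoch. For the other stable orders, Lemma~\ref{le:worst}(b) shows that the makespan is at most $1+\eps$ times the largest load, plus $O(\eps)\OPT$.

Condition on the sequence up to the end of the waiting phase of the main epoch, and on the multiset of sizes in its sample. This fixes the rates, the scaled value $z$, and the choice between the two plans. For the critical plan, Main Lemma~\ref{ml:critical} applies.

For the smooth plan there are at least two regular sizes, since otherwise $\tau(\rho)=\tau(1)$ and capacity $1$ would be critical. So the sample contains two different job sizes, and $H\ge n_0\ge\zeta m$. The rank $h$ is uniform on $\{1,\dots,H\}$. As a function of $y$, the ratio $A(y,z)/z$ is bounded and has at most three monotone pieces. So Lemma~\ref{le:average} gives $\mathbf E[A(y,z)]\le(1.49+o(1))z$, and Main Lemma~\ref{ml:smooth} bounds the contribution of the stable orders.

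Recall that $z\le(1+2\eps)\OPT$ and that rounding costs a factor of $1+\eps$. For all $m\ge m(\eps)$ and all $\CJ$ we obtain
\[
\ALG^{\rm rom}(\CJ)\le(1.49+O(\eps))\,\OPT(\CJ).
\]
On every stable order the ratio is at most $11/6+O(\eps)$, and on every order it is at most $20(1+\eps)$. Letting $\eps$ tend to $0$ so slowly that $m\ge m(\eps)$ proves both claims.\qed

\section{A lower bound}
Our algorithm exceeds its expected ratio by a constant on a constant fraction of the orders of some inputs. This cannot be avoided. The proof uses unit jobs and one larger job, as do the lower bounds in~\cite{AJ}.

\begin{theorem}\label{te:lb}
Let $A$ be a deterministic algorithm that is $c$-competitive in the random-order model as $m\to\infty$, for some $c<3/2$. If $A$ is nearly $c'$-competitive, then $c'\ge5/3$.
\end{theorem}
\begin{proof}
An input of $2m$ unit jobs has optimum $2$, and all its orders look the same. For large $m$, algorithm $A$ must therefore put exactly two of these jobs on every machine.

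Now take $3m-3$ unit jobs and one job of size $3$. The optimum is $3$. With probability $(m-2)/(3m-2)$, at least $2m$ unit jobs precede the large job, and the makespan of $A$ is then at least $5$. This probability tends to $1/3$.
\end{proof}

\end{document}
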